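# Many-to-One Matching without Sign Restrictions: Compression, Jumps, and a Wage Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolotilin and Wolitzky (2026) characterize the competitive matching of firms to workforces when output depends on mean skill and exhibits both increasing differences and decreasing returns. We remove these restrictions. For every technology, wages are unique up to a constant and their first-order condition remains necessary. Under increasing differences alone, that condition and a tangency condition at jumps characterize equilibrium, whatever the returns to skill. Under decreasing returns alone, wages have an explicit max–min formula, whatever the space of firm types. We determine exactly which technologies admit this formula. They are also exactly the technologies for which a more skilled population always lowers the return to skill.

*Keywords:* matching, compression, majorization, ironing, Bayesian persuasion. *JEL:* C78, D51, D82.

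## 1. Introduction

The return to a better workforce need not diminish. A team may have to reach a critical level of competence before more skill pays off, which makes output S-shaped in skill. Nor need firms be ranked: one firm may value skill more than another when workforces are weak, and less when they are strong.

How are workers grouped in such economies? What are they paid? Does a more skilled population always lower the return to skill?

Kolotilin and Wolitzky (2026), henceforth KW, answer these questions under two sign restrictions. A firm of type $x\in\mathbb R$ whose workforce has mean skill $z$ produces $v(x,z)$, with $v_{xz}>0$ and $v_{zz}<0$. Their central characterization (Theorem 4) says that the equilibrium matching $T$ is unique, continuous, and strictly increasing. It is singled out by a first-order condition: the marginal value $v_z(x,T(x))$ is increasing, and is constant on each interval where workforces are compressed.

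We show that either restriction alone yields a complete characterization, and we identify what survives without both. With no sign restriction and arbitrary firm types, the first-order condition is still necessary, and it determines wages up to a constant (Theorem 1).

With increasing differences and arbitrary returns to skill, the matching can jump over a range of workforces. Equilibrium is characterized by the first-order condition together with a condition on two tangent lines at each jump (Theorem 2). The first-order condition alone is sufficient for all type distributions precisely when each firm's output is concave or convex in skill (Corollary 2).

With decreasing returns and arbitrary firm types, the return to skill is a max–min of quantiles of the primitives. This formula is valid for all type distributions if and only if each firm either is concave, or is convex with a marginal-value curve that no other firm's curve crosses (Theorem 3). For every other technology, improving some workers can raise the return to skill.

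**Related Literature.** Besides $v_{zz}<0$, KW treat $v_{zz}\ge0$ under increasing differences, where the Fan–Lorentz inequality gives full segregation (see Kleiner, Moldovanu, and Strack, 2021). They give an explicit general solution only when $v$ is, up to inessential terms, a concave function of $z-x$. That case is the weak monotone rearrangement of Alfonsi, Corbetta, and Jourdain (2020) and Backhoff-Veraguas, Beiglböck, and Pammer (2020). Beiglböck, Pammer, Riess, and Schrott (2025) prove general duality results for weak transport.

With identical firms, the model is that of Saint-Paul (2001), or equivalently linear persuasion. We borrow the use of convex prices and tangent lines from Dworczak and Martini (2019) and Dworczak and Kolotilin (2024). The proof of Theorem 2 integrates along the inverse matching, an idea from Nöldeke and Samuelson (2007). Toikka (2011) and Augias (2026) iron nonlinear objectives under a monotonicity constraint alone. Kang and Watt (2026) construct multipliers for a majorization constraint with a strictly concave objective.

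Max–min formulas are classical in isotonic regression (Robertson and Wright, 1980; Jordan, Mühlemann, and Ziegel, 2019). With finitely many concave firms, the planner maximizes a separable concave function over a polymatroid base, as in Fujishige (1980) and Groenevelt (1991). The max–min device is thus not new. Theorem 3 contributes the expression for wages and its exact domain of validity.

Section 2 sets up the model. Section 3 treats arbitrary technologies, Section 4 increasing differences, and Section 5 the wage formula. Section 6 notes what remains open. Proofs are in the Appendix.

## 2. Model

Firm types $x$ lie in a compact metric space $X$ and have an arbitrary distribution $\mu$. Skills lie in $Y=[\underline y,\bar y]$ and have a continuous, strictly increasing cdf $G$ with $G(\underline y)=0$. Each firm hires a unit mass of workers and produces $v(x,z)$, where $z$ is their mean skill. We assume only that $v$ and $v_z$ are continuous on $X\times Y$. Firm $x$ is *concave* (*convex*) if $v(x,\cdot)$ is. "Increasing" and "decreasing" are meant weakly.

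An *assignment* is a distribution $J$ on $X\times Y$ whose first marginal is $\mu$ and whose second marginal $H$ is a mean-preserving contraction of $G$:
$$
r(y):=\int_{\underline y}^{y}\big(G(u)-H(u)\big)\,du\ge0\ \text{ for all }y,\qquad r(\bar y)=0 .
$$
The *segregation set* is $Y^S=\{r=0\}$. The components of the open set $\{r>0\}$ are the *compression intervals*.

**Definition 1.** An assignment $J$ and a convex Lipschitz wage schedule $q:Y\to\mathbb R$ form a *competitive equilibrium* if $\int q\,dH=\int q\,dG$ and, for every $(x,z)\in\operatorname{supp}J$, the workforce $z$ is a *best response* of $x$, meaning that it maximizes $v(x,\cdot)-q$ on $Y$.

This is KW's Definition 2, with profits $p(x)=\max_z\{v(x,z)-q(z)\}$ left implicit. An equilibrium exists by their Theorem 1 (see Appendix A.1). For any assignment and any convex Lipschitz $q$,
$$
\int v\,dJ\le\int p\,d\mu+\int q\,dH\le\int p\,d\mu+\int q\,dG, \tag{1}
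$$
with equality throughout if and only if $(J,q)$ is an equilibrium. Hence the equilibrium assignments are those that maximize output, and every equilibrium wage schedule supports all of them.

## 3. Arbitrary Technologies

KW's first-order condition can be stated without an order on firms.

**Definition 2.** An assignment $J$ satisfies *condition (M)* if, for all $(x,z)$ and $(x',z')$ in $\operatorname{supp}J$, we have $v_z(x,z)\le v_z(x',z')$ whenever $z<z'$, and $v_z(x,z)=v_z(x',z')$ whenever $z$ and $z'$ lie in the same compression interval.

Call $(x,z)\in\operatorname{supp}J$ a *witness* for skill $y$ if $z=y$, or if $z$ and $y$ lie in the same compression interval. All but countably many skills have a witness (Lemma 1). Let $\lambda_J(y)$ be the value of $v_z$ at a witness for $y$. Under (M), $\lambda_J$ is increasing however the witnesses are chosen, so
$$
q_J(y)=\int_{\underline y}^y\lambda_J(u)\,du
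$$
is convex and independent of that choice.

**Theorem 1.** *For every $v$, $\mu$, and $G$:*

1. *Every equilibrium assignment $J$ satisfies (M). The equilibrium wage schedules are exactly the functions $q_J+\text{constant}$.*
2. *An assignment $J$ satisfying (M) is an equilibrium if and only if $z$ is a best response to $q_J$ for every $(x,z)\in\operatorname{supp}J$ such that $x$ is not concave.*
3. *If all firms are concave, (M) characterizes equilibrium. If they are strictly concave, the equilibrium assignment is unique and is given by a continuous function $T:X\to Y$.*

Part 1 holds because wages are convex, are affine wherever workers are mixed, and are tangent to output at every workforce that forms. A concave firm's first-order condition guarantees optimality, which gives parts 2 and 3.

**Remark 1 (Relation to Optimal Transport).** Some restriction is needed to say more about the assignment. Take any twice continuously differentiable $w(x,z)$ and let $v=w+Kz^2$, with $K$ so large that all firms are strictly convex. No such firm has a best response inside an interval where $q$ is affine, so $H=G$. The equilibrium assignments are then the optimal couplings of $\mu$ and $G$ for the surplus $w$. The unrestricted model therefore contains every smooth transport problem with a one-dimensional target, including those with many solutions.

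## 4. Increasing Differences

In this section $X=[\underline x,\bar x]$, the cdf $F$ of $\mu$ is continuous and strictly increasing with $F(\underline x)=0$, and $v_z$ is increasing in $x$. Increasing differences are *strict* if $v_z$ is strictly increasing in $x$. Curvature in $z$ is unrestricted. Linear persuasion is the case where $v$ does not depend on $x$.

### 4.1. Equilibrium Characterization

A *matching* is an increasing function $T:X\to Y$ such that the law of $(x,T(x))$ is an assignment. We take $T$ to be right-continuous, and left-continuous at $\bar x$. Positive assortative segregation (PAS) is the matching $S=G^{-1}\circ F$. If $I$ is a compression interval, we call $S^{-1}(I)$ a *compression interval of firms*. These agree with the intervals in KW (Appendix A.3).

Define the tangent lines to output on the two sides of firm $x$ by
$$
\ell_x^\pm(y)=v\big(x,T(x\pm)\big)+v_z\big(x,T(x\pm)\big)\big(y-T(x\pm)\big).
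$$
At $\underline x$, set instead $\ell^-_{\underline x}=\ell^+_{\underline x}$ and $T(\underline x-)=\underline y$. At $\bar x$, set $\ell^+_{\bar x}=\ell^-_{\bar x}$ and $T(\bar x+)=\bar y$. Thus $[T(x-),T(x+)]$ is the range of workforces that the matching skips at $x$.

**Theorem 2.** *Under increasing differences:*

1. *A matching $T$ is an equilibrium if and only if*

   *(a) $v_z(x,T(x))$ is increasing, and is constant on each compression interval of firms; and*

   *(b) for every $x$,*
   $$
   \ell_x^-(S(x))=\ell_x^+(S(x))\quad\text{and}\quad v(x,y)\le\max\{\ell_x^-(y),\ell_x^+(y)\}\ \text{ for all }y\in[T(x-),T(x+)].
   $$
2. *An equilibrium matching exists. If increasing differences are strict, it is strictly increasing and is the only equilibrium assignment.*
3. *Equilibrium wages are determined up to a constant by $q'(S(x))=v_z(x,T(x))$, and profits by $p(x)=v(x,T(x))-q(T(x))$.*

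Condition (a) is KW's. Condition (b) holds automatically wherever no workforces are skipped, and each instance of it involves a single firm.

To interpret (b), note that wages are affine between $S(x)$ and each of $T(x\pm)$. On these segments the lines $\ell_x^\pm$ equal wage plus profit. The equality in (b) therefore makes firm $x$ indifferent between the two ends of the jump, and the inequality keeps it from choosing a point in between. If the jump lies inside a compression interval, the two lines coincide. Otherwise wages may have a kink at $S(x)$.

KW (Remark 8) ask how general it is that, at each point, either the majorization constraint binds or a first-order condition holds. By Theorem 1, this is true for all technologies at every workforce that forms. Theorem 2 describes the remaining regime, in which workforces do not form at all.

For an example, let $F$ and $G$ be uniform on $[0,3]$ and $[-6,6]$, so that $S(x)=4x-6$. Let $v(x,z)=x^2z-z^3/3$. (Adding $36z$ makes output increasing in skill and leaves the matching unchanged.) The equilibrium is
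$$
T(x)=4x-6\ \text{ for }x<1,\qquad T(x)=x\ \text{ for }x\ge1 .
$$
Indeed, $\int_1^x(T-S)=\tfrac32(x-1)(3-x)$, so $T$ is feasible and compresses the firms in $(1,3)$. The marginal value rises to $-3$ on $[0,1)$ and is $0$ afterwards, which gives (a). At the jump, $\ell_1^+\equiv\frac23$ and $\frac23-v(1,y)=\frac13(y-1)^2(y+2)$, which vanishes at $S(1)=-2$ and is nonnegative above it. At the top, $v(3,\cdot)$ is decreasing on $[3,6]$. Hence (b) holds.

Now move the cutoff slightly, and above it use $T(x)=\sqrt{x^2-\lambda}$ with $\lambda$ chosen to preserve mean skill. This gives a continuum of matchings that satisfy (a) but are not equilibria.

### 4.2. Simple Patterns and the Scope of the First-Order Condition

Let $\phi(y)=v_z(S^{-1}(y),y)$ be the marginal value of skill under PAS. The next result frees KW's Theorem 5 from any curvature assumption.

**Corollary 1.** *Under increasing differences:*

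1. *PAS is an equilibrium if and only if $\phi$ is increasing.*
2. *Suppose $Y$ is a finite union of intervals on which $\phi$ is strictly monotone, and $\phi$ is decreasing on $k$ of them. Then every equilibrium has at most $k$ compression intervals.*
3. *If $\phi$ is strictly decreasing, every equilibrium has the single compression interval $(\underline y,\bar y)$. If $\phi$ first strictly increases and then strictly decreases, it has a single one of the form $(y^*,\bar y)$. In the reverse case, it has a single one of the form $(\underline y,y^*)$.*

**Remark 2 (Relation to Censorship).** If $v$ does not depend on $x$, then $\phi=v_z$. For strictly S-shaped $v$, the function $v(z)-\lambda z$ has at most one interior local maximum, so the interval $(y^*,\bar y)$ is pooled at a single point. This is upper censorship (Kolotilin, Mylovanov, and Zapechelnyuk, 2022). KW (Remark 9) observe a parallel between censorship and compression but find no formal link. Both are cases of Corollary 1.

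We can also say exactly how far KW's characterization extends unchanged.

**Corollary 2.** *Suppose increasing differences are strict.*

1. *If each firm is concave or convex, the equilibrium is the unique matching satisfying (a). If each firm is strictly concave or convex, this matching is continuous.*
2. *If some firm is neither concave nor convex, the equilibrium matching is discontinuous for some $(F,G)$. Moreover, for some $(F,G)$ supported on subintervals of $X$ and $Y$, a matching satisfies (a) without being an equilibrium.*

## 5. A Wage Formula and Comparative Statics

We return to an arbitrary space $X$. Let $\Phi(y,\lambda)=\mu\{x:v_z(x,y)\le\lambda\}$, and for $a<b$ in $Y$ define
$$
\Lambda(a,b)=\min\Big\{\lambda:\int_a^b\Phi(y,\lambda)\,dy\ge\int_a^bG(y)\,dy\Big\}.
$$
Thus $\Lambda(a,b)$ is a quantile of $v_z(x,y)$ when $x\sim\mu$ and $y$ is independently uniform on $[a,b]$. The rank of the quantile is the average of $G$ over $[a,b]$.

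Call firms $x$ and $x'$ *comparable* if $v_z(x,\cdot)\le v_z(x',\cdot)$ on all of $Y$, or the reverse.

**Theorem 3.** *For any technology $v$, the following are equivalent.*

1. *Each firm either is concave, or is convex and comparable with every other firm.*
2. *For all $(\mu,G)$, at every interior point where the equilibrium wage is differentiable,*
$$
q'(y)=\sup_{a<y}\,\inf_{b>y}\Lambda(a,b)=\inf_{b>y}\,\sup_{a<y}\Lambda(a,b). \tag{2}
$$
3. *For all $\mu$ and all $\hat G\le G$, the equilibrium wages satisfy $\hat q'\le q'$ almost everywhere.*

Condition 1 covers every concave technology, and in particular all those in KW's Theorem 4. If all firms are strictly concave, or if increasing differences are strict in the setting of Section 4, almost every firm has a unique best response. Formula (2) then solves for the matching as well.

For intuition, imagine that firms could buy each increment of skill separately. At price $\lambda$, demand for the increment at level $y$ would be $1-\Phi(y,\lambda)$, and supply would be $1-G(y)$. The price $\Lambda(a,b)$ clears the pooled market for the increments in $[a,b]$. Convexity of wages requires these prices to rise with $y$, and (2) does the necessary pooling. This fiction is harmless if a firm that wants one increment also wants all lower ones. Condition 1 ensures that it does at equilibrium wages.

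Statement 3 is the wage comparative static in KW's Theorem 7, so Theorem 3 gives its exact domain. When $X$ is an interval, the proof shows that a violation of condition 1 produces a failure of statement 3 even among distributions with continuous positive densities. Under condition 1, formula (2) also shows that the return to skill rises whenever the distribution of $v_z(\cdot,y)$ across firms shifts up for every $y$.

## 6. Discussion

We conclude with two limits of these results.

**Explicit Solutions.** If some firm is neither concave nor convex, Theorem 2 characterizes equilibrium but gives no formula for it. Theorem 3 shows that no formula like (2) can work: an expression built from suprema and infima of quantities that increase with $G$ would imply statement 3. Formulas of other kinds are not ruled out.

**Multidimensional Skills.** Firm types are unrestricted in Theorems 1 and 3, but all our proofs use the order on skills. We do not treat skills with several dimensions.

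## Appendix A: Proofs

Throughout, $m_x=v_z(x,\cdot)$.

### A.1. Preliminaries

*Existence.* KW's Theorem 1 states the following for compact metric $X$ and $Y$ and Lipschitz $V:X\times\Delta(Y)\to\mathbb R$. There is a distribution $\gamma$ of pairs $(x,\eta)$ with first marginal $\mu$ and $\mathbb E_\gamma[\eta]=G$, and there are Lipschitz functions $\tilde p,\tilde q$, such that $\tilde p(x)+\mathbb E_\eta[\tilde q]\ge V(x,\eta)$ everywhere, with equality on $\operatorname{supp}\gamma$.

Apply this to $V(x,\eta)=v(x,\mathbb E_\eta[y])$. This function is Lipschitz once we add $\max_z|v(x,z)-v(x',z)|$ to the metric on $X$, which leaves the topology unchanged. Let $J$ be the law of $(x,\mathbb E_\eta[y])$, and let $q$ be the convex envelope of $\tilde q$, which is Lipschitz. Then $\tilde p(x)+q(z)\ge v(x,z)$, so $\tilde p\ge p$. Hence
$$
\int v\,dJ=\int\tilde p\,d\mu+\int\tilde q\,dG\ge\int p\,d\mu+\int q\,dG,
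$$
and (1) holds with equality.

The next lemma collects standard facts.

**Lemma 1.** *For any assignment:*

1. *If $y\in Y^S$, then $H(y-)=H(y)=G(y)$.*
2. *Every compression interval meets $\operatorname{supp}H$, and every non-isolated point of $Y^S$ lies in $\operatorname{supp}H$.*
3. *A convex Lipschitz $q$ satisfies $\int q\,dH=\int q\,dG$ if and only if it is affine on each compression interval. This part holds for any cdf $G$.*

*Proof.* The function $r$ is minimized at each $y\in Y^S$. Its one-sided derivatives give $H(y)\le G(y)\le H(y-)$, the missing inequality at an endpoint of $Y$ being trivial. This proves part 1. It follows that $H$ has positive mass strictly between any two points of $Y^S$, which proves part 2. Two integrations by parts give $\int q\,dG-\int q\,dH=\int r\,dq'$, which proves part 3. ∎

Since $\operatorname{supp}H$ is the projection of $\operatorname{supp}J$, every skill other than the countably many isolated points of $Y^S$ has a witness.

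### A.2. Arbitrary Technologies

*Proof of Theorem 1. Part 1.* Let $(J,q)$ be an equilibrium and let $(x,z)\in\operatorname{supp}J$. Optimality gives $m_x(z)\le q'(z+)$ if $z<\bar y$, and $m_x(z)\ge q'(z-)$ if $z>\underline y$. Since $q$ is convex and is affine on compression intervals, (M) follows. The same inequalities give $q'(y)=\lambda_J(y)$ at every interior point of differentiability that has a witness. Thus $q-q_J$ is constant. This applies to every equilibrium wage, because each one supports $J$. Adding a constant to wages preserves equilibrium.

*Part 2.* Necessity follows from part 1. For sufficiency, $q_J$ is affine on compression intervals, so $\int q_J\,dH=\int q_J\,dG$. For $(x,z)\in\operatorname{supp}J$, condition (M) gives $\lambda_J\le m_x(z)$ to the left of $z$ and $\lambda_J\ge m_x(z)$ to the right. Hence $z$ is a best response if $x$ is concave. For the other firms this holds by assumption.

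*Part 3.* The first claim follows from parts 1 and 2. A strictly concave firm has a unique best response $T(x)$ to $q$, and $T$ is continuous by the maximum theorem. Every equilibrium assignment is concentrated on its graph. ∎

### A.3. Increasing Differences

Relabel firms by their quantiles, so that $X=[0,1]$, $F$ is uniform, and $S=G^{-1}$. Fix a matching $T$.

By Lemma 1, if $y\in Y^S$, then $T(x\pm)<y$ for $x<G(y)$ and $T(x\pm)>y$ for $x>G(y)$. Two facts follow.

**(F1)** If $S(x)$ lies in a compression interval, then $T(x-)$ and $T(x+)$ lie in the same one.

**(F2)** If $S(x)\in Y^S$, then $T(x-)\le S(x)\le T(x+)$. If also $S(x)<T(x+)$, then $(S(x),T(x+)]$ lies in a compression interval with left endpoint $S(x)$. This is because $H=x<G$ on $(S(x),T(x+))$, so $r$ is strictly increasing there. The symmetric statement holds if $T(x-)<S(x)$.

KW define compression of firms by $\int_0^x(T-S)>0$, and this agrees with our definition. Indeed, $\int_0^xT=\max_y\{xy-\int_{\underline y}^yH\}$ and $\int_0^xS=xS(x)-\int_{\underline y}^{S(x)}G$. Hence $\int_0^x(T-S)\ge r(S(x))$, with equality if $H(S(x))=x$, and so in particular if $r(S(x))=0$.

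*Proof of Theorem 2. Step 1: restating (b).* Suppose (a) holds, and define $q$ by $q'(S(x))=v_z(x,T(x))$. Then $q$ is convex, Lipschitz, and affine on compression intervals. Its one-sided derivatives at $S(x)$ are $m_x(T(x\pm))$. By (F1) and (F2), $q$ is affine with slope $m_x(T(x\pm))$ between $S(x)$ and $T(x\pm)$.

Let $\pi^\pm=v(x,T(x\pm))-q(T(x\pm))$. The lines $\ell_x^\pm-\pi^\pm$ are then the one-sided tangents to $q$ at $S(x)$. They touch $q$ at $T(x\pm)$, and their maximum equals $q$ on $[T(x-),T(x+)]$. So the equality in (b) says that $\pi^-=\pi^+$, and (b) is equivalent to:

**(b′)** For every $x$, both $T(x-)$ and $T(x+)$ maximize $v(x,\cdot)-q$ on $[T(x-),T(x+)]$.

Here and in the preceding lines, only the plus sign is used at $x=0$ and only the minus sign at $x=1$.

*Step 2: necessity and wages.* Let $T$ be an equilibrium, with assignment $J$. Condition (M) shows that $v_z(x,T(x))\le v_z(x',T(x'))$ if $T(x)<T(x')$. Increasing differences give the same inequality if $x<x'$ and $T(x)=T(x')$. Constancy on compression intervals follows from (M) and (F1). Thus (a) holds.

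At each continuity point $x$ of $T$, the pair $(x,T(x))$ is a witness for $S(x)$, by (F1) and (F2). So the function $q$ of Step 1 equals $q_J$ up to a constant, and Theorem 1 gives part 3. The pairs $(x,T(x\pm))$ appearing in (b′) lie in $\operatorname{supp}J$, so (b′) holds.

*Step 3: sufficiency.* Suppose (a) and (b′) hold, and let
$$
s(y)=q(y)-\int_{\underline y}^y v_z\big(H(u),u\big)\,du .
$$
We claim that
$$
s\text{ attains its minimum over }Y\text{ at every point of }\operatorname{supp}H. \tag{3}
$$

Let $y\in\operatorname{supp}H$ be neither an atom of $H$ nor an endpoint of a nondegenerate interval $[T(x-),T(x+)]$. This excludes only countably many points. Then $x=H(y)$ is a continuity point of $T$ with $T(x)=y$. By Step 1, $q$ has a supporting line of slope $m_x(y)$ at $y$. Hence $s'=0$ almost everywhere on $\operatorname{supp}H$.

Each component of $Y\setminus\operatorname{supp}H$ has closure $[T(x-),T(x+)]$ for some $x$. On this component $H=x$, so $s$ equals $q-v(x,\cdot)$ plus a constant. By (b′), $s$ is minimized over the closure at each endpoint that belongs to $\operatorname{supp}H$. In particular, $s'$ integrates to zero over every component lying between two points of $\operatorname{supp}H$. Since $s$ is Lipschitz, (3) follows.

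Now let $z=T(x)$ and $y\in Y$. Then
$$
[v(x,y)-q(y)]-[v(x,z)-q(z)]=\int_z^y\big[v_z(x,u)-v_z(H(u),u)\big]du-\big[s(y)-s(z)\big].
$$
The integral is nonpositive, because $H(u)\ge x$ for $u>z$ and $H(u)\le x$ for $u<z$. The last bracket is nonnegative by (3). So $T(x)$ is a best response for every $x$, and by continuity so is every point of $\operatorname{supp}J$. Lemma 1 now shows that $(J,q)$ is an equilibrium.

*Step 4: part 2.* Take any equilibrium. Since $v$ is supermodular, the matching with the same $H$ produces at least as much output, so it is also an equilibrium.

Suppose increasing differences are strict. If $x<x'$ had respective best responses $z>z'$, then $\int_{z'}^zm_x\ge q(z)-q(z')\ge\int_{z'}^zm_{x'}$, which is impossible. So the best-response sets are ordered, and all but countably many are singletons. This proves uniqueness.

If $T$ took a constant value $z$ on an interval, $H$ would have an atom at $z$. By Lemma 1, $z$ would lie in a compression interval. Then (M) would make $v_z(x,z)$ constant over an interval of firms, a contradiction. ∎

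*Proof of Corollary 1.* Part 1 is Theorem 2 with $T=S$. For the other parts, Step 4 lets us assume that the equilibrium is a matching. We first show that a compression interval $I$ with wage slope $\lambda$ contains points
$$
y_1<y_2\quad\text{with}\quad\phi(y_1)\ge\lambda\ge\phi(y_2). \tag{4}
$$

Since $r$ is positive on $I$ and zero at its ends, there are $c<c'$ in $I$ with $H(c)<G(c)$ and $H(c'-)>G(c')$. Let
$$
d=\min\{u>c:H(u)\ge G(u)\},\qquad d'=\max\{u<c':H(u-)\le G(u)\}.
$$
Then $c<d\le d'<c'$, with $H<G$ on $(c,d)$ and $H>G$ on $(d',c')$. As $G$ is strictly increasing, $H$ cannot be constant near $d$ or near $d'$, so both points lie in $\operatorname{supp}H$. By (3) and increasing differences,
$$
0\ge s(d)-s(c)\ge\int_c^d(\lambda-\phi),\qquad 0\le s(c')-s(d')\le\int_{d'}^{c'}(\lambda-\phi).
$$
This proves (4).

For part 2, the interval $[y_1,y_2]$ must overlap, in positive length, a piece on which $\phi$ decreases. Let $y_1'<y_2'$ be the corresponding points of a higher compression interval, with slope $\lambda'$. Then $y_2<y_1'$ and $\phi(y_2)\le\lambda\le\lambda'\le\phi(y_1')$. So no decreasing piece overlaps both $[y_1,y_2]$ and $[y_1',y_2']$, and the bound follows.

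For part 3, parts 1 and 2 give exactly one compression interval $(a,b)$. Suppose $\phi$ is strictly decreasing, or first strictly increases and then strictly decreases. By (4), $\phi<\lambda$ to the right of $y_2$. If $b<\bar y$, then $T=S$ above $G(b)$, and (a) gives $\phi\ge\lambda$ above $b$, a contradiction. So $b=\bar y$. The symmetric argument gives $a=\underline y$ in the strictly decreasing case and in the reverse case. ∎

### A.4. Two-Skill Economies

Our counterexamples are limits of economies that satisfy the standing assumptions. Definition 1 makes sense for any cdf $G$.

**Lemma 2.** *Let $\mu_n\to\mu$ weakly, and let $G$ be any cdf on $Y$. There are cdfs $G_n\to G$ with continuous positive densities such that, along a subsequence, equilibria for $(\mu_n,G_n)$ converge to an equilibrium for $(\mu,G)$. Assignments converge weakly and normalized wages converge uniformly. The construction gives $\hat G_n\le G_n$ whenever $\hat G\le G$.*

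*Proof.* Obtain $G_n$ by replacing each skill $y$ with a draw from the density on $Y$ proportional to $e^{-n(u-y)^2}$. This kernel has monotone likelihood ratios, so it preserves first-order dominance. Normalize $q_n(\underline y)=0$. By Theorem 1, $|q_n'|\le\max|v_z|$, so $(J_n,q_n)$ has a convergent subsequence. Feasibility, convexity, and equality in (1) pass to the limit. ∎

For $a<b$, let $G_{a,b}$ put mass $1/2$ on each of $a$ and $b$. Any feasible $H$ is supported on $[a,b]$, where $r$ is concave and vanishes at both ends. By Lemma 1(3), every equilibrium for $G_{a,b}$ therefore satisfies:

**(D)** Either $H=G_{a,b}$, or some workforce in $(a,b)$ is hired and $q$ is affine on $[a,b]$.

**Lemma 3.** *Let $w$ be continuously differentiable on $Y$, and neither concave nor convex. After reflecting the skill axis if necessary, there are $a<c<b$ such that:*

1. *$w'>w'(b)$ on $[c,b)$;*
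2. *on $(a,b)$, the function $w$ lies strictly below its chord over $[a,b]$; and*
3. *the slope of this chord is less than $w'(b)$.*

*Moreover, if all firms produce $w$, every equilibrium for $G_{a,b}$ has $H=G_{a,b}$.*

*Proof.* Since $w'$ is not monotone, after replacing $w(z)$ by $w(-z)$ if necessary there is an interval $[a_0,b_0]$ on which the maximum $M$ of $w'$ exceeds both $w'(a_0)$ and $w'(b_0)$. Let $c$ attain this maximum, and let $\kappa=\int_{a_0}^c(M-w')>0$. Choose $\varepsilon>0$ smaller than both $\kappa/(b_0-a_0)$ and $M-w'(b_0)$. Let $b$ be the first point after $c$ at which $w'=M-\varepsilon$. This gives property 1.

Put $\sigma(z)=(w(b)-w(z))/(b-z)$. Then $\sigma(a_0)<w'(b)<\sigma(z)$ for all $z\in[c,b)$. Let $a$ be the largest minimizer of $\sigma$ on $[a_0,c]$. Then $a<c$, $\sigma(a)<w'(b)$, and $\sigma>\sigma(a)$ on $(a,b)$. These give properties 2 and 3.

Finally, if $q$ is affine on $[a,b]$, property 2 excludes best responses in $(a,b)$. So (D) gives $H=G_{a,b}$. ∎

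*Proof of Corollary 2. Part 1.* Use the quantile labels of Appendix A.3. Suppose $T$ satisfies (a) and $T(x-)<T(x+)$. Then $S(x)<T(x+)$ or $T(x-)<S(x)$; by symmetry, assume the former. By (F1) and (F2), firms $x'$ slightly above $x$ lie in one compression interval. Hence
$$
m_x(T(x'))<m_{x'}(T(x'))=m_x(T(x+)),\qquad T(x')\ge T(x+).
$$
So firm $x$ is not convex, and must be concave.

If $x$ is an endpoint of $X$, concavity gives (b). If $x$ is interior, (a) gives $m_x(T(x-))\le m_x(T(x+))$. Then $v(x,\cdot)$ is affine on $[T(x-),T(x+)]$, which gives (b) and is impossible under strict concavity. Theorem 2 now yields both claims.

*Part 2.* The firms that are neither concave nor convex form an open set, so choose one, $x_0$, in the interior of $X$. Reflecting both axes preserves the hypotheses. We may therefore take $a<c<b$ from Lemma 3 for $w=v(x_0,\cdot)$.

For the first claim, apply Lemma 2 with $G=G_{a,b}$ and with $F_n\to\delta_{x_0}$ having continuous positive densities. By Lemma 3, $H_n\to G_{a,b}$ along a subsequence. Suppose every $T_n$ were continuous. For $y\in(a,b)$ and large $n$, we would have $y=T_n(x_n)$ with $F_n(x_n)=H_n(y)\to1/2$, so $x_n\to x_0$. By (a), $w'$ would be increasing on $(a,b)$, contradicting property 1.

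For the second claim, fix $\lambda\in(w'(b),w'(c))$. For small $\delta>0$, let $F$ be uniform on $[x_0,x_0+\delta]$, and let $T$ be the right-continuous version of
$$
x\mapsto\min\{z\in[c,b]:m_x(z)\le\lambda\}.
$$
This function is increasing, its values lie in a compact subset of $(c,b)$, and $v_z(x,T(x))=\lambda$.

Let $G$ have a continuous positive density on $[a,b]$ and the same mean as $T$, and let it be close to the distribution on $\{a,b\}$ with that mean. Then $r>0$ on the convex hull of the range of $T$, by closeness. On the rest of $(a,b)$, $r>0$ because $G$ has full support. So $T$ is a matching that satisfies (a).

Condition (b) at $x_0$ requires the average of $w'$ over $[a,T(x_0)]$ to be at least $\lambda$. By properties 1 and 3, this average is less than $w'(b)<\lambda$. So $T$ is not an equilibrium. ∎

### A.5. The Wage Formula

*Proof of Theorem 3. Statement 1 implies statement 2.* Fix an equilibrium $(J,q)$. Call an interior skill $y$ *regular* if it has a witness and $q$ is differentiable at $y$. Almost every skill is regular.

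A witness $(x,z)$ for a regular $y$ has $m_x(z)=q'(y)$. If this firm $x$ is convex, then $y$ is also a best response of $x$, and $m_x(y)=q'(y)$. Indeed, if $z\ne y$, the function $v(x,\cdot)-q$ is convex on their common compression interval and has an interior maximum, so it is constant there.

*Step 1: single crossing.* We show that there are no firm $x$ and regular $y_1<y_2$ with $m_x(y_1)<q'(y_1)$ and $m_x(y_2)>q'(y_2)$. Otherwise,
$$
m_x(y_1)<q'(y_1)\le q'(y_2)<m_x(y_2).
$$
So $x$ is not concave, and hence is convex and comparable with every firm. Let $(x_i,z_i)$ be a witness for $y_i$.

If $x_i$ were concave, then $m_{x_i}>m_x$ at $\min\{y_1,z_i\}$ and $m_{x_i}<m_x$ at $\max\{y_2,z_i\}$, contradicting comparability. So both $x_i$ are convex, $y_i$ is a best response of $x_i$, and $m_{x_i}(y_i)=q'(y_i)$. Comparability now gives $m_{x_1}\ge m_x\ge m_{x_2}$, with the first inequality strict at $y_1$. This contradicts the best-response inequalities
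$$
\int_{y_1}^{y_2}m_{x_1}\le q(y_2)-q(y_1)\le\int_{y_1}^{y_2}m_{x_2}.
$$

*Step 2: market clearing.* Let $(x,z)\in\operatorname{supp}J$, and let $y<z$ be regular. Suppose $m_x(y)<q'(y)$. Then $m_x<q'$ just to the right of $y$, and by Step 1, $m_x\le q'$ almost everywhere on $(y,z)$. So firm $x$ strictly prefers $y$ to $z$, a contradiction. Hence $m_x(y)\ge q'(y)$. Symmetrically, $m_x(y)\le q'(y)$ for regular $y>z$.

Writing $\Phi^-(y,\lambda)=\mu\{x:m_x(y)<\lambda\}$, we conclude that
$$
\Phi^-\big(y,q'(y)\big)\le H(y)\le\Phi\big(y,q'(y)\big)\quad\text{for almost every }y. \tag{5}
$$

*Step 3: the upper bound.* Let $q$ be differentiable at an interior point $y$, and let $\lambda>q'(y)$. Put $b=\sup\{u<\bar y:q'(u+)\le\lambda\}$, so that $b>y$. Either $b=\bar y$ or $q$ is not affine near $b$. In both cases $r(b)=0$. For every $a<y$, (5) gives
$$
\int_a^b\Phi(u,\lambda)\,du\ge\int_a^bH=\int_a^bG+r(a)\ge\int_a^bG .
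$$
So $\Lambda(a,b)\le\lambda$. It follows that $\inf_b\sup_a\Lambda(a,b)\le q'(y)$.

*Step 4: the lower bound.* Let $\lambda<\lambda'<q'(y)$, and put $a=\inf\{u:q'(u+)\ge\lambda'\}$. As before, $a<y$ and $r(a)=0$. For every $b>y$, (5) gives
$$
\int_a^b\Phi(u,\lambda)\,du\le\int_a^b\Phi^-(u,\lambda')\,du\le\int_a^bH=\int_a^bG-r(b)\le\int_a^bG .
$$

Suppose $\Lambda(a,b)\le\lambda$. Then all these inequalities are equalities. By Fubini's theorem and continuity, for $\mu$-almost every $x$ the function $m_x$ avoids $(\lambda,\lambda')$ on $(a,b)$, so it stays on one side of that interval. Therefore $\Phi(\cdot,\lambda)$ is constant on $(a,b)$. So is $H$, which equals it almost everywhere. But $r(a)=r(b)=0$, so Lemma 1 gives $H(a)=G(a)<G(b)=H(b-)$, a contradiction.

Thus $\Lambda(a,b)>\lambda$ for every $b>y$, and $\sup_a\inf_b\Lambda(a,b)\ge q'(y)$. Since $\sup\inf\le\inf\sup$, formula (2) follows.

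*Statement 2 implies statement 3.* Lowering $G$ pointwise lowers every $\Lambda(a,b)$.

*Statement 3 implies statement 1.* Apply Lemma 2 to both economies along a common subsequence, and note that $q_n-\hat q_n$ is increasing. For every $\mu$ and all $a<c<b$, we obtain equilibrium wages $q$ for $G_{a,b}$ and $\hat q$ for $G_{c,b}$ such that
$$
\hat q'\le q'\quad\text{almost everywhere.} \tag{6}
$$

First suppose that some firm $x$ is neither concave nor convex. Statement 3 is invariant under reflection of the skill axis, so take $a<c<b$ from Lemma 3 for $w=v(x,\cdot)$, and let $\mu=\delta_x$. Under $G_{a,b}$, workforce $b$ is hired, so $q'\le w'(b)$ to the left of $b$.

Under $G_{c,b}$, workforces $c$ and $b$ cannot both be hired, since that would give $w'(c)\le\hat q'(c+)\le\hat q'(b-)\le w'(b)$. By (D), $\hat q$ is affine on $[c,b]$, with slope $w'(z)>w'(b)$ for some $z\in(c,b)$. This contradicts (6). So every firm is concave or convex.

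Next suppose that a firm $x$ that is not concave fails to be comparable with some $x'$. We can arrange that $x$ is convex and, for some $a<b$,
$$
m_x(a)<m_{x'}(a),\qquad m_x(b)>m_{x'}(b),\qquad v(x,\cdot)\text{ is not affine on }[a,b]. \tag{7}
$$
If $x'$ is concave, take $[a,b]=Y$, since $m_x-m_{x'}$ is increasing and takes both signs. If $x'$ is convex, take points $a<b$ where $m_x-m_{x'}$ has opposite signs, and interchange the two firms if necessary. Then $m_x(a)<m_{x'}(a)\le m_{x'}(b)<m_x(b)$.

Let $\mu=\frac23\delta_x+\frac13\delta_{x'}$. In any equilibrium for any $G_{a',b'}$, both $a'$ and $b'$ are best responses of $x$. To see this, suppose first that type $x$ hires some workforce in $(a',b')$. Then (D) and convexity make $v(x,\cdot)-q$ constant on $[a',b']$. Otherwise type $x$ hires only $a'$ and $b'$. It must hire both, because it has mass $2/3$ and mean skill is $(a'+b')/2$.

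Now consider $G_{a,b}$. The equilibrium wage $q$ that Lemma 2 provides for it can be fixed before choosing $c$, by passing to a further subsequence afterwards. We claim that some $c\in(a,b)$ is not a best response of $x$ to $q$.

If not, $q=v(x,\cdot)-p(x)$ on $[a,b]$. This function is not affine, so (D) implies that $x'$ hires $a$ or $b$. But by (7), the profit $v(x',\cdot)-q$ has positive derivative at $a$ and negative derivative at $b$. Neither is a best response, which proves the claim.

For this $c$, both $c$ and $b$ are best responses of $x$ to $\hat q$, whereas $b$ is a best response to $q$ and $c$ is not. Therefore
$$
\hat q(b)-\hat q(c)=v(x,b)-v(x,c)>q(b)-q(c),
$$
which contradicts (6). ∎
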